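\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZT}{\Z_T}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\gs}{\g^\sigma}
\newcommand{\rs}{\rho_\sigma}
\newcommand{\ths}{\theta_\sigma}
\newcommand{\Bl}{\mathcal V_\ell}
\newcommand{\Ltwo}{\mathcal H_\kappa}
\newcommand{\w}{\mathsf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\ox}{\otimes}
\newcommand{\wx}{\wedge}
\newcommand{\dl}{d\log}

\begin{document}
\title[Twisted conformal blocks and square-integrable forms]{Twisted conformal blocks and square-integrable forms\\ on cyclotomic discriminantal arrangements}
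\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any simple Lie algebra and any diagram automorphism, we identify the twisted conformal blocks on the projective line with the square-integrable holomorphic forms on the complement of a weighted cyclotomic discriminantal arrangement. For the trivial automorphism this completes the cohomological characterization of conformal blocks in genus zero, which was known for the classical types and $G_2$.

As a consequence, the twisted Knizhnik--Zamolodchikov connection on conformal blocks is of geometric origin and preserves an explicit scalar product.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and overview}
Conformal blocks of the Wess--Zumino--Witten model in genus zero can be written as logarithmic forms on complements of discriminantal arrangements \cite{SV,FSV}. Falceto, Gaw\k{e}dzki and Kupiainen \cite{FGK} proposed that these forms become square-integrable after multiplication by the master function, and that the integral is the invariant scalar product. This was proved by Ramadas \cite{Ram} for $\mathfrak{sl}_2$ and by Belkale \cite{Bel} for all simple Lie algebras.

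The converse question is whether every square-integrable form of the right symmetry type comes from a conformal block. A positive answer describes conformal blocks in terms of Hodge theory alone. It was given by Looijenga \cite{Loo} for $\mathfrak{sl}_2$, and by Belkale and Mukhopadhyay \cite{BM} for the classical Lie algebras and $G_2$. As far as we know, the types $F_4$, $E_6$, $E_7$, $E_8$ have remained open. For the twisted conformal blocks of \cite{Sz,HK}, attached to an outer automorphism, we know of no result in either direction. (Godfard \cite{God} constructs Hodge structures for modular functors in general, by a method which does not realize them in the cohomology of varieties.)

Varchenko and Young \cite{VY} introduced \emph{cyclotomic discriminantal arrangements}, and identified their flags with monomials in a free Lie algebra and in its fixed-point subalgebra under a diagram automorphism. In this paper we use that identification to prove both directions, for all simple Lie algebras and all diagram automorphisms at once. The precise statements are as follows.

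\subsection{Twisted conformal blocks}\label{blocksintro}
Let $\g$ be a complex simple Lie algebra with highest root $\theta$ and dual Coxeter number $h$. The invariant form is normalized by $(\theta,\theta)=2$. Let $\sigma$ be a diagram automorphism of order $T\in\{1,2,3\}$ and let $\omega$ be a primitive $T$th root of unity. For a weight $\lambda$ of $\g$ we write $\bar\lambda=\frac1T\sum_k\sigma^k\lambda$. This is its restriction to the fixed-point subalgebra $\gs$.

The group $\ZT=\Z/T\Z$ acts on $\mathbb P^1$ by $x\mapsto\omega x$. Let $z_1,\dots,z_N\in\C^\times$ have distinct orbits, and fix a level $\ell\in\Z_{\ge1}$. We attach to $z_1,\dots,z_N$ dominant weights $\lambda_1,\dots,\lambda_N$ of level $\ell$ for $\g$. We attach to $0$ and $\infty$ dominant weights $\lambda_0$ and $\nu$ of $\gs$ which have level $\ell$ for the twisted affine algebra. Let
\[
V=V_0\ox V_1\ox\dots\ox V_N
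\]
be the tensor product of the irreducible modules of highest weights $\lambda_0,\dots,\lambda_N$, the first over $\gs$ and the others over $\g$. The space $\Bl(z)$ of \emph{twisted conformal blocks} is a subspace of the dual $V[\nu]^*$ of the weight space $V[\nu]$; see \S\ref{sec:blocks}. For $T=1$ it is the usual space of conformal blocks.

\subsection{The arrangement and its square-integrable forms}
Choose one simple root of $\g$ in each $\sigma$-orbit. The space $V[\nu]$ is zero unless
\[
\lambda_0+\bar\lambda_1+\dots+\bar\lambda_N-\nu=\bar\beta_1+\dots+\bar\beta_m,
\]
where each $\beta_p$ is one of the chosen simple roots. We assume that this holds. Let $U\subset\C^m$ be the complement of the hyperplanes
\[
\omega^kt_p=t_q\quad(p\ne q),\qquad \omega^kt_p=z_s,\qquad t_p=0 .
\]
They form the cyclotomic discriminantal arrangement. Its master function is
\begin{equation}\label{Phi}
\Phi=\sum_{p<q}\sum_{k\in\ZT}(\sigma^k\beta_p,\beta_q)\log(\omega^kt_p-t_q)
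-\sum_{p,s}\sum_{k\in\ZT}(\sigma^k\beta_p,\lambda_s)\log(\omega^kt_p-z_s)
-T\sum_p(\beta_p,\lambda_0)\log t_p .
\end{equation}
We call an $m$-form on $U$ \emph{skew} if it changes sign under each transposition $t_p\leftrightarrow t_q$ with $\beta_p=\beta_q$, and is invariant under each rotation $t_p\mapsto\omega^kt_p$ with $\sigma^k\beta_p=\beta_p$. For real $\kappa>0$, let $\Ltwo(z)$ be the space of skew holomorphic $m$-forms $\eta$ on $U$ such that
\[
\int_U\big|e^{-\Phi/\kappa}\eta\big|^2<\infty .
\]
If $\kappa$ is rational then $e^{-\Phi/\kappa}$ is single-valued on a finite cover $Y$ of $U$. Multiplication by it identifies $\Ltwo(z)$ with an isotypical component of $H^{m,0}(\overline Y)$, where $\overline Y$ is any smooth compactification of $Y$.

\subsection{Main result: blocks and square-integrable forms}
The canonical element of the arrangement assigns to each $\xi\in V[\nu]^*$ a skew logarithmic form $\eta_\xi$; see \S\ref{sec:wf}.

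\begin{thm}\label{main}
Let $\kappa$ be a real number with $\ell+h-1<\kappa\le\ell+h$. Then $\xi\mapsto\eta_\xi$ is an isomorphism
\[
\Bl(z)\xrightarrow{\ \sim\ }\Ltwo(z).
\]
\end{thm}

The case $T=1$, $\kappa=\ell+h$ answers the question above for all types. The other values of $\kappa$ show that the space of square-integrable forms is constant on the whole interval, and is determined by the level $\ell=\lceil\kappa\rceil-h$. Questions on the relation between the Hodge filtration and conformal blocks of varying level are raised in \cite{BFM}. Theorem \ref{main} gives this relation for the holomorphic part $H^{m,0}$.

\begin{exmp}
Let $\g=\mathfrak{sl}_4$ and $T=2$, so that $\gs=\mathfrak{sp}_4$ and $h=4$. Take $\ell=1$, $N=1$, $\lambda_0=\nu=0$ and $V_1=\bigwedge^2\C^4$. There is one conformal block, namely the symplectic form. Here $m=2$ and
\[
e^{-\Phi/\kappa}=\big((t_1^2-t_2^2)(t_2^2-z_1^2)\big)^{1/\kappa}
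\]
up to a constant. For $4<\kappa\le5$ the space $\Ltwo$ is spanned by
\[
\frac{t_2\,dt_1\wx dt_2}{(t_1^2-t_2^2)(t_2^2-z_1^2)} .
\]
For $\kappa\le4$ the integral of this form diverges at infinity, so the lower bound on $\kappa$ cannot be weakened.
\end{exmp}

\subsection{Unitarity and geometric origin}
As $z$ varies, the spaces $\Bl(z)$ form a vector bundle with the twisted Knizhnik--Zamolodchikov (KZ) connection \eqref{KZ}. Let $\widetilde\Phi$ be the function \eqref{Phit}. It differs from $\Phi$ by a function of $z$ alone.

\begin{thm}\label{unit}
Let $\kappa=\ell+h$. The map $\xi\mapsto e^{-\widetilde\Phi/\kappa}\eta_\xi$ takes the twisted KZ connection to the Gauss--Manin connection. Over a dense Zariski open set of configurations, it embeds the local system of twisted conformal blocks in the $m$th cohomology of a family of smooth projective varieties. The scalar product
\[
\|\xi\|^2=\int_U\big|e^{-\widetilde\Phi/\kappa}\eta_\xi\big|^2
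\]
is flat.
\end{thm}

\subsection{The role of flags}
Square-integrability is a collection of inequalities, one for each way in which some of the $t_p$ can collide. For a conformal block these inequalities follow from the standard bound on the weights of an integrable module.

The difficulty in the converse is that, for a collision of many variables, the inequality allows poles of high order. Consider a smallest collision at which the form is not logarithmic. After multiplication by a polynomial, its leading term is a nonzero logarithmic form, so it has a nonzero residue along some flag. By the correspondence of \cite{VY} and the Poincar\'e--Birkhoff--Witt (PBW) theorem, this flag can be taken to be a single commutator. The weight of the collision is then a root, or a root plus a simple root. For such weights the inequality allows only logarithmic poles.

The remaining conditions on a conformal block are the Serre relations, the relations of the irreducible modules and the level condition. Each corresponds to a collision at which the inequality just fails, and so each is forced.

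\subsection{Structure of the paper}
We recall twisted conformal blocks in \S\ref{sec:blocks}, and the arrangement and its flags in \S\ref{sec:arr}. The two halves of Theorem \ref{main} are proved in \S\ref{sec:one} and \S\ref{sec:two}. Theorem \ref{unit} is proved in \S\ref{sec:GM}.

\section{Twisted conformal blocks}\label{sec:blocks}
\subsection{Root data}
Write $\g=\n\oplus\h\oplus\n_+$, where $\n$ is generated by the $f_i$ and $\n_+$ by the $e_i$. These generators are permuted by $\sigma$, and we normalize them by $(e_i,f_i)=1$. We identify $\h^*$ with $\h$. For $X\in\g$ put $\overline X=\sum_{k\in\ZT}\sigma^kX$. The Lie algebra $\gs$ is simple. Its simple roots are the $\bar\alpha_i$, with root vectors $\overline e_i$ and $\overline f_i$. Let $\rho$ and $\rs$ be the Weyl vectors of $\g$ and $\gs$.

Let $\g_j$ be the $\omega^j$-eigenspace of $\sigma$. The $\gs$-module $\g_1$ is irreducible. Let $\ths$ be its highest weight, and let $E\in\g_1\cap\n$ be a vector of weight $-\ths$.

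\begin{lem}\label{roots}$ $
\begin{enumerate}[(i)]
\item We have $(\rs,\ths)+\frac12|\ths|^2=h/T$ and $(\rs,\ths)\le(h-1)/T$.
\item If $j\ge1$ and $-\gamma$ is a weight of $\g_j$, then $\gamma\le j\ths$.
\end{enumerate}
\end{lem}
\begin{proof}
We use \cite[\S8.3]{Kac}. Part (i) is standard for $T=1$. Suppose $T>1$ and $\g\ne\mathfrak{sl}_{2n+1}$. Then $\ths$ is the dominant short root of $\gs$, we have $|\ths|^2=2/T$, and the Coxeter number of $\gs$ is $h$. Hence $(\rs,\ths)=(h-1)/T$. For $\g=\mathfrak{sl}_{2n+1}$ and $T=2$ we have $|\ths|^2=2$ and $(\rs,\ths)=n-\frac12$.

Part (ii) holds because $\g_j$ is self-dual and $\g_j=[\g_1,\g_{j-1}]$.
\end{proof}

\subsection{Integrable modules}
The twisted affine algebra is $\bigoplus_j\g_jx^j\oplus\C K$, with
\[
[Xx^a,X'x^b]=[X,X']x^{a+b}+\tfrac aT\,\delta_{a+b,0}(X,X')K .
\]
Its positive Chevalley generators are, up to scalars, the $\overline e_i$ and $Ex$. A dominant integral weight $\lambda$ of $\gs$ has \emph{level $\ell$} if
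\begin{equation}\label{n0}
n_0(\lambda):=\frac2{|\ths|^2}\Big(\frac\ell T-(\lambda,\ths)\Big)\in\Z_{\ge0}.
\end{equation}
Let $H_\lambda$ be the corresponding integrable highest weight module. It is graded by $n\in\Z_{\ge0}$, where $Xx^{-a}$ raises the degree by $a$. Taking $\sigma=\mathrm{id}$ gives the untwisted algebra and its modules.

\begin{lem}\label{kac}
Suppose $\mu$ is a weight of $H_\lambda$ in degree $n$, and $(\mu,n)\neq(\lambda,0)$. If $\kappa>\ell+h-1$, then
\[
|\mu+\rs|^2-|\lambda+\rs|^2<2\kappa n/T .
\]
\end{lem}
\begin{proof}
By \cite[Proposition 11.4]{Kac},
\begin{equation}\label{parab}
|\mu|^2-|\lambda|^2\le2\ell n/T .
\end{equation}
Also $\mu\le\lambda+n\ths$. Hence $(\rs,\mu-\lambda)\le n(h-1)/T$ by Lemma \ref{roots}, and the inequality is strict if $n=0$. Add twice this inequality to \eqref{parab}.
\end{proof}

\subsection{Definition and finite description of $\Bl(z)$}
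Put the twisted module $H_{\lambda_0}$ at $0$ and the untwisted modules $H_{\lambda_s}$ at the $z_s$. At $\infty$ put the graded dual $H_\nu^*$, with lowest weight vector $v_\infty$. Consider the rational functions $F:\mathbb P^1\to\g$ with $F(\omega x)=\sigma F(x)$ whose poles lie on the orbits of the marked points. They act on the tensor product of the modules by Laurent expansion. A \emph{twisted conformal block} is an invariant functional on this tensor product.

We use the propagation theorem of \cite[\S4]{HK}, which applies because $\sigma$ preserves a Borel subalgebra. It states that restriction identifies conformal blocks with the $\g[x]^\sigma$-invariant functionals on $V\ox H_\nu^*$, where $\g[x]^\sigma$ acts on $V$ by evaluation at $0,z_1,\dots,z_N$. In particular the space of blocks is unchanged if we add marked points which carry the vacuum module.

The following description is due to \cite{FSV} for $T=1$.

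\begin{prop}\label{finite}
Restriction to $V\ox v_\infty$ identifies $\Bl(z)$ with the space of $\xi\in V[\nu]^*$ such that
\begin{equation}\label{conds}
\xi\circ\overline f_i=0\quad\text{for all }i,\qquad\qquad \xi\circ(Ex)^{n_0(\nu)+1}=0 .
\end{equation}
\end{prop}
\begin{proof}
A block is a homomorphism $H_\nu^*\to V^*$ of $\g[x]^\sigma$-modules. By \cite[Corollary 10.4]{Kac}, the module $H_\nu^*$ is generated by $v_\infty$, of weight $-\nu$, subject to
\[
\overline f_iv_\infty=0,\qquad \overline e_i^{\,\langle\nu,\bar\alpha_i^\vee\rangle+1}v_\infty=0,\qquad (Ex)^{n_0(\nu)+1}v_\infty=0 .
\]
In the finite-dimensional module $V^*$ the second set of relations follows from the first.
\end{proof}

\subsection{The twisted KZ connection}
Let $(J_a)$ and $(J^a)$ be dual bases of $\g$, and let $C$ and $C_\sigma$ be the Casimir elements of $\g$ and $\gs$. Superscripts indicate factors of $V$. Put
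\begin{equation}\label{OmB}
\Omega^k_{sr}=\sum_aJ_a^{(s)}(\sigma^kJ^a)^{(r)},\qquad
B_s=\tfrac T2\big(C_\sigma^{(0s)}-C_\sigma^{(0)}\big)-\tfrac12C^{(s)},
\end{equation}
where $C^{(0s)}_\sigma$ acts diagonally on $V_0\ox V_s$. The Sugawara construction gives a connection on the bundle of blocks \cite{Sz,HK}. Its horizontal sections satisfy
\begin{equation}\label{KZ}
(\ell+h)\,d\xi=\xi\circ A,\qquad
A=\sum_{s<r}\sum_{k\in\ZT}\Omega^k_{sr}\,\dl(\omega^kz_s-z_r)+\sum_sB_s\,\dl z_s .
\end{equation}

Let us check this form of the equations. On $V$ we have $(\ell+h)L_{-1}=\sum_aJ^a[-1]J_a[0]$ at $z_s$. Remove $J^a[-1]$ by invariance under the function $\sum_k\sigma^kJ^a/(\omega^{-k}x-z_s)$. This gives the cyclotomic Gaudin Hamiltonians of \cite{ViY}. They agree with \eqref{KZ}, provided that
\[
\sum_{k\ne0}\frac{Q_k}{1-\omega^{-k}}=\tfrac12(TC_\sigma-C),\qquad\text{where}\quad Q_k=\sum_a(\sigma^kJ^a)J_a .
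\]
The difference $Q_k-Q_{-k}=\sum_a[\sigma^kJ^a,J_a]$ is central in $\gs$, hence zero. So the left side equals $\frac12\sum_{k\neq0}Q_k$, as required.

\section{The cyclotomic discriminantal arrangement}\label{sec:arr}
\subsection{Clusters and orders}
A \emph{cluster} $D$ is a subvariety of $(\mathbb P^1)^m$ of one of the four kinds in the table below. Here $S\subset\{1,\dots,m\}$ is non-empty, $k_p\in\ZT$, and $|S|\ge2$ in the first row. To $D$ we attach a weight $\gamma$ and a number $e_D$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l|l}
\text{kind}&\text{equations }(p,q\in S)&\gamma&\kappa\,e_D\\\hline
\text{diagonal}&\omega^{k_p}t_p=\omega^{k_q}t_q&\sum_S\sigma^{k_p}\beta_p&(\rho,\gamma)-\frac12|\gamma|^2\\
\text{at }z_s&\omega^{k_p}t_p=z_s&\sum_S\sigma^{k_p}\beta_p&(\lambda_s+\rho,\gamma)-\frac12|\gamma|^2\\
\text{at }0&t_p=0&\sum_S\bar\beta_p&T\big((\lambda_0+\rs,\gamma)-\frac12|\gamma|^2\big)\\
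\text{at }\infty&t_p=\infty&\sum_S\bar\beta_p&-T\big((\nu+\rs,\gamma)+\frac12|\gamma|^2\big)
\end{array}
\]
(The weight of a diagonal cluster is defined up to $\sigma$.)

Choose affine coordinates $x$ transversal to $D$, with $x_p=1/t_p$ at infinity. Let $\eta$ be a rational $m$-form. Substitute $\eps x$ for $x$, also in the differentials, and write
\[
\eta=\eps^{\,o_D(\eta)}\big(\eta_D+O(\eps)\big),\qquad\eta_D\ne0 .
\]
This defines the \emph{order} $o_D(\eta)$ and the \emph{leading form} $\eta_D$. Under the same substitution $e^{-\Phi/\kappa}$ has order $e_D$. This follows from \eqref{Phi} and the identities
\[
\sum_k(\sigma^k\alpha,\alpha')=T(\bar\alpha,\bar\alpha'),\qquad 2(\rho,\alpha_i)=|\alpha_i|^2,\qquad 2(\rs,\bar\alpha_i)=|\bar\alpha_i|^2 .
\]

Blow up the clusters in order of increasing dimension. The result is a smooth compactification of $U$ whose boundary has normal crossings, with one component for each cluster \cite{DP}. The order of vanishing of $\eta$ along that component is $o_D(\eta)-1$. We obtain the following criteria.

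\begin{lem}\label{crit}
Let $\eta$ be a holomorphic $m$-form on $U$.
\begin{enumerate}[(i)]
\item The form $e^{-\Phi/\kappa}\eta$ is square-integrable if and only if $\eta$ is rational and $o_D(\eta)+e_D>0$ for all $D$.
\item A rational $\eta$ is \emph{logarithmic}, that is, it lies in the Orlik--Solomon algebra, if and only if $o_D(\eta)\ge0$ for all $D$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from the Laurent expansion in a normal crossing chart. Part (ii) is the equality of the Orlik--Solomon algebra with the algebra of global forms with logarithmic poles \cite{ESV}.
\end{proof}

\subsection{The weight function}\label{sec:wf}
For $X\in\g$ define an operator on $V$ by
\[
X(t)=\frac{\overline X^{(0)}}t+\sum_s\sum_{k\in\ZT}\frac{(\sigma^kX)^{(s)}}{t-\omega^{-k}z_s}.
\]
For $X_1,\dots,X_m\in\g$ and $y\in V$ we define a rational function $\w(X_1,\dots,X_m;y)$ of $t_1,\dots,t_m$, with values in $V$. Set $\w(\,;y)=y$ and
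\begin{equation}\label{rec}
\w(X_1,\dots,X_m;y)=\w\big(X_2,\dots,X_m;X_1(t_1)y\big)
+\sum_{q>1}\sum_{k\in\ZT}\frac{\w(X_2,\dots,[\sigma^kX_1,X_q],\dots,X_m;y)}{t_1-\omega^{-k}t_q}.
\end{equation}
Here the entry in position $q$ keeps its variable $t_q$.

This function has an invariant description \cite{ViY}. Put the vacuum Verma module of level zero at each $t_p$. Take coinvariants with respect to the equivariant functions which have poles on the orbits of the $t_p$ and vanish at $\infty$. By the PBW theorem the result is $V$, and $\w$ is the class of $\bigotimes_pX_p[-1]|0\rangle\ox y$. Indeed, \eqref{rec} expresses invariance under $\sum_k\sigma^kX_1/(\omega^{-k}x-t_1)$.

It follows that $\w$ is symmetric in the pairs $(X_p,t_p)$ and equivariant under $\gs$. The form $\w\,dt_p$ is unchanged when $(X_p,t_p)$ is replaced by $(\sigma X_p,\omega t_p)$. By \eqref{rec}, the residue in $t_p$
\begin{equation}\label{res}
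\begin{aligned}
&\text{at }\omega^kt_p=t_q&&\text{replaces }X_q\text{ by }[\sigma^kX_p,X_q],\\
&\text{at }\omega^kt_p=z_s&&\text{replaces }y\text{ by }(\sigma^kX_p)^{(s)}y,\\
&\text{at }t_p=0&&\text{replaces }y\text{ by }\overline X_p^{(0)}y.
\end{aligned}
\end{equation}

Let $F_p$ be the generator $f_i$ with $\alpha_i=\beta_p$, and let $v=v_0\ox\dots\ox v_N$ be the product of the highest weight vectors. The \emph{weight function} is $\w(t)=\w(F_1,\dots,F_m;v)\in V[\nu]$. We set
\[
\eta_\xi=\xi(\w(t))\,dt_1\wx\dots\wx dt_m .
\]
This form is skew, and it is logarithmic by \eqref{rec}.

The same formulas make sense for the free Lie algebra $\hat\n$ on the $f_i$, with $V$ replaced by
\[
M=U(\hat\n^\sigma)\ox U(\hat\n)^{\ox N}.
\]
We regard $V$ as a quotient of $M$, and write $M[\nu]$ for the graded piece lying over $V[\nu]$.

\subsection{Flags and monomials}
Let $\fa$ be the free Lie algebra on symbols ${}^k\!F_p$, where $k\in\ZT$ and $1\le p\le m$. Let $\bar\fa$ be the fixed-point subalgebra of the shift $\tau:k\mapsto k+1$. By a \emph{commutator} we mean an iterated bracket $g$ of these symbols in which no index $p$ is repeated. Its symbols determine a diagonal cluster (if there are at least two of them), and its bracketing determines a flag ending in that cluster. Put $\overline g=\sum_k\tau^kg$.

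A \emph{monomial} is an element of $U(\bar\fa)\ox U(\fa)^{\ox N}$ which is a product of $\overline g$'s in the first factor and of $g$'s in the others, and which uses each index exactly once. It determines a full flag: one forms the commutators, and fixes them at $0$ or at $z_s$, going from right to left in each factor. The substitution ${}^k\!F_p\mapsto\sigma^kF_p$ gives the \emph{image} of a monomial in $M$, and of a commutator in $\hat\n$ or $\n$.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{VY}}]\label{flags}$ $
\begin{enumerate}[(i)]
\item Iterated residues along flags identify the span of the monomials with the dual of the space of logarithmic $m$-forms. A flag ending in a line corresponds to a combination of expressions $\overline g\ox y$, and the sum of its completions corresponds to the same combination of the $\overline g\cdot y$.
\item The map $\xi\mapsto\eta_\xi$ is an isomorphism from $M[\nu]^*$ to the space of skew logarithmic $m$-forms.
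\end{enumerate}
\end{thm}

In part (ii), the residue of $\eta_\xi$ along a monomial is the value of $\xi$ on its image, by \eqref{res}. For $T=1$ the theorem is due to \cite{SV}.

Part (i) also applies to the central arrangement of all hyperplanes through a finite cluster. The dual of its top logarithmic forms is the multilinear part of a free Lie algebra for a diagonal cluster. It is the multilinear part of the envelope of a free Lie algebra for a cluster at $z_s$, and of $U(\bar\fa)$ for a cluster at $0$.

We say that a monomial or commutator \emph{passes through} a cluster $D$ if $D$ is the cluster of one of its subcommutators, or of a rightmost segment of one of its tensor factors.

\begin{lem}\label{through}
If a monomial or commutator passes through $D$ and $o_D(\eta)>0$, then the residue of $\eta$ along it is zero.
\end{lem}
\begin{proof}
Independent steps of a flag can be reordered at the cost of a sign, so we may assume that the flag reaches $D$ first. The residues up to that step are an integral over a cycle transversal to $D$. This cycle can be rescaled by $\eps$, and then the integral is $O(\eps)$.
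\end{proof}

\section{Conformal blocks are square-integrable}\label{sec:one}
\begin{prop}\label{one}
If $\xi\in\Bl(z)$ and $\kappa>\ell+h-1$, then $\eta_\xi\in\Ltwo(z)$.
\end{prop}
\begin{proof}
Extend $\xi$ to a block with additional vacuum modules at the points $t_p$. Its value on $\bigotimes_pF_p[-1]|0\rangle\ox v\ox v_\infty$ is $\xi(\w(t))$. Indeed, it obeys the recursion \eqref{rec}, because the invariant form vanishes on $\n$. So $\xi(\w(t))$ is the correlation function of the currents $F_p(t_p)$.

When some of the $t_p$ approach a marked point, the iterated Laurent expansion of such a function is obtained by letting the modes of these currents act on the module at that point. This is the usual Ward identity. At $0$ and $\infty$ the coefficient of $t_p^{-a-1}$ is, up to sign, the mode $\sum_k\omega^{-ka}\sigma^kF_p\,x^a$. Near $\omega^{-k}z_s$ one first replaces $(F_p,t_p)$ by $(\sigma^kF_p,\omega^kt_p)$.

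We check the inequality of Lemma \ref{crit}(i) for each kind of cluster, assuming $\eta_\xi\neq0$.

Let $D$ be a cluster at $0$ and let $n=o_D(\eta_\xi)$. The terms of order $n$ involve vectors of $H_{\lambda_0}$ of weight $\mu=\lambda_0-\gamma$ and degree $n$. So such vectors exist. Since
\[
e_D=-\frac T{2\kappa}\big(|\mu+\rs|^2-|\lambda_0+\rs|^2\big),
\]
Lemma \ref{kac} gives $n+e_D>0$. The same argument applies at $z_s$, using the untwisted case of the lemma. It applies at $\infty$ with the module $H_\nu$ and the weight $\mu=\nu+\gamma$.

Let $D$ be diagonal. Regard a generic point of collision as one more marked point, carrying the vacuum module. The codimension of $D$ is $|S|-1$. Hence $o_D(\eta_\xi)=n-1$, where $-\gamma$ is a weight of the integrable vacuum module in degree $n\ge1$. We must show that
\begin{equation}\label{diagineq}
\kappa(n-1)+(\rho,\gamma)>\tfrac12|\gamma|^2 .
\end{equation}
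If $n=1$ then $\gamma$ is a positive root which is not simple, so $\langle\rho,\gamma^\vee\rangle\ge2$ and \eqref{diagineq} holds.

Suppose $n\ge2$ and put $a=\min(n,\ell)$. The weight $\gamma$ is a sum of at most $n$ roots, so $|\gamma|^2\le2n^2$. Together with \eqref{parab} this gives $\frac12|\gamma|^2\le an$. Now $\ell(n-1)\ge an-a$. Also
\[
(h-1)(n-1)+(\rho,\gamma)\ge n\ge a,
\]
because either $h\ge3$, or $\g=\mathfrak{sl}_2$ and $(\rho,\gamma)\ge1$. Adding these two inequalities and using $\kappa>\ell+h-1$, we obtain \eqref{diagineq}.
\end{proof}

\section{Square-integrable forms are conformal blocks}\label{sec:two}
In this section $\ell+h-1<\kappa\le\ell+h$, and $\eta$ is a nonzero element of $\Ltwo(z)$. We write $o_D=o_D(\eta)$. Thus
\begin{equation}\label{L2}
o_D+e_D>0\qquad\text{for every cluster }D .
\end{equation}

\subsection{Leading forms}
\begin{lem}\label{lead}
Let $D$ be a finite cluster with $o_D=-j\le0$. Suppose that $o_{D'}\ge0$ for all clusters $D'\supsetneq D$. Let $P\ne0$ be a homogeneous polynomial of degree $j$ in the coordinates transversal to $D$. Then, for generic values of the other coordinates, $P\eta_D$ is a nonzero logarithmic form on the central arrangement of hyperplanes through $D$. Its order along $D'$ is at least $o_{D'}$ plus the order of vanishing of $P$ on $D'$.
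\end{lem}
\begin{proof}
The boundary components of $D$ and $D'$ cross normally. Hence the order of $\eta_D$ along $D'$ is at least $o_{D'}$, which gives the last statement. The form $P\eta_D$ is homogeneous of degree zero. It is therefore the product of the $\dl$ of one of the hyperplanes with a form on the projectivized arrangement. The latter form has logarithmic poles along the whole boundary, so it lies in the Orlik--Solomon algebra \cite{ESV}.
\end{proof}

\subsection{Diagonal clusters}
Let $g$ be a commutator with index set $S$, and let $c$ be the common value of the $\omega^{k_p}t_p$ on its cluster. We write the residue of $\eta$ along $g$ as $u_g(c)\,dc$, suppressing the variables outside $S$. Signs are fixed as in \eqref{res}: for a bracket $[a,b]$ one takes the residue in the variable of $a$ at the variable of $b$.

\begin{prop}\label{diag}
Let $D$ be a diagonal cluster, with index set $S$ and weight $\gamma$.
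\begin{enumerate}[(i)]
\item We have $o_D\ge0$.
\item For commutators $g$ with index set $S$, the function $u_g$ depends only on the image $X$ of $g$ in $\n$, and linearly. In particular $o_D=0$ only if $\gamma$ is a root.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $|S|$.

(i) Suppose that $o_D=-j<0$, and apply Lemma \ref{lead} with any $P$. By Theorem \ref{flags}(i), the form $P\eta_D$ has a nonzero residue along some commutator. We may take it of the form $[{}^k\!F_p,b]$, since such commutators span. Let $\gamma'$ be the weight of $b$. Either $b$ is a single symbol, or its cluster $D'$ has $o_{D'}=0$, by Lemmas \ref{through} and \ref{lead}. In both cases $\gamma'$ is a positive root, by induction.

Thus $\gamma=\alpha+\gamma'$ with $\alpha$ simple. We have $(\rho,\gamma')\le h-1$ and $-(\alpha,\gamma')\le1$. Therefore
\[
\kappa e_D=(\rho,\gamma')-\tfrac12|\gamma'|^2-(\alpha,\gamma')\le h<\kappa .
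\]
So $o_D+e_D<0$, which contradicts \eqref{L2}.

(ii) If $o_D>0$, all residues along commutators with cluster $D$ vanish. If $o_D=0$, then by Lemma \ref{lead} and Theorem \ref{flags}(i) they define a nonzero linear functional on the multilinear free Lie algebra.

Two symbols ${}^k\!F_p$ and ${}^{k'}\!F_q$ have the same image exactly when $\beta_p=\beta_q$ and $\sigma^{k-k'}\beta_p=\beta_p$. Since $\eta$ is skew, $u_g$ depends only on the image of $g$ in $\hat\n$.

A Serre element $(\operatorname{ad}f_i)^{1-a_{ij}}f_j$ has weight $-(\rho-s_is_j\rho)$. A diagonal cluster $D'$ of weight $\rho-s_is_j\rho$ has $e_{D'}=0$, and so $o_{D'}>0$ by \eqref{L2}. The ideal generated by the Serre elements is spanned by images of commutators passing through such clusters. By Lemma \ref{through} the functional vanishes on this ideal. By Serre's theorem it factors through $\n$.
\end{proof}

From now on we write $u_X$ for $u_g$. The commutators $g$ and $\tau g$ have the same flag, parametrized by $c$ and by $\omega c$ respectively. Hence
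\begin{equation}\label{equiv}
\omega\,u_{\sigma X}(\omega c)=u_X(c).
\end{equation}

\subsection{Clusters at the marked points}
\begin{prop}\label{log}
The form $\eta$ is logarithmic. Moreover $o_D>0$ for all clusters at $\infty$.
\end{prop}
\begin{proof}
At $\infty$ we have $e_D<0$, so $o_D>0$ by \eqref{L2}. Diagonal clusters were treated in Proposition \ref{diag}.

Suppose that some cluster $D$ at $0$ has $o_D=-j<0$, and choose one with $S$ minimal. Fix $p\in S$ and apply Lemma \ref{lead} with $P=t_p^j$. By Theorem \ref{flags}(i), the form $t_p^j\eta_D$ is a nonzero functional on the multilinear part of $U(\bar\fa)$ with index set $S$.

By the PBW theorem, this space is spanned by the products $\overline g_1\cdots\overline g_r$ in which the index $p$ occurs in $g_r$. If $r\ge2$, such a product passes through a cluster $D'\supsetneq D$ at $0$ on which $t_p$ vanishes. The order of $t_p^j\eta_D$ along $D'$ is positive, so the residue is zero by Lemma \ref{through}. The functional is therefore nonzero on a single $\overline g$.

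This means that $u_g(c)$ has a nonzero coefficient of $c^{-j-1}$. By Proposition \ref{diag}, the image $X$ of $g$ in $\n$ is a root vector, of weight $-\delta$ say. The weight of $D$ is $\gamma=\bar\delta$.

We claim that $-\gamma$ is a weight of $\g_j$. If $\sigma\delta\ne\delta$, then the $T$ vectors $\sigma^kX$ are linearly independent, and $-\gamma$ is a weight of every eigenspace of $\sigma$. If $\sigma\delta=\delta$, then $\sigma X=\zeta X$ for a scalar $\zeta$. The coefficient of $c^{-j-1}$ in \eqref{equiv} gives $\zeta=\omega^j$, so $X\in\g_j$. This proves the claim.

By Lemma \ref{roots} and \eqref{n0},
\[
\kappa e_D\le T(\lambda_0+\rs,\gamma)\le jT(\lambda_0+\rs,\ths)\le j(\ell+h-1)<j\kappa .
\]
So $o_D+e_D<0$, which contradicts \eqref{L2}.

For a cluster at $z_s$ we argue in the same way, with $P=(\omega^{k_p}t_p-z_s)^j$ and $U(\fa)$ in place of $U(\bar\fa)$. We find that $\gamma$ is a root of $\g$. Then $\kappa e_D\le(\lambda_s+\rho,\theta)\le\ell+h-1<\kappa$, which is again a contradiction. Now apply Lemma \ref{crit}(ii).
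\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{one} and Theorem \ref{flags}(ii), the map $\Bl(z)\to\Ltwo(z)$ is well defined and injective. By Proposition \ref{log} and the same theorem, our form $\eta$ equals $\eta_\xi$ for some $\xi\in M[\nu]^*$. It remains to show that $\xi$ factors through $V$ and satisfies \eqref{conds}.

Let $\mathfrak r\subset\hat\n$ be the Serre ideal. The kernel of $\hat\n^\sigma\to\n^\sigma$ consists of the $\overline X$ with $X\in\mathfrak r$. Hence the kernel of $M\to V$ is spanned by images of monomials which contain one of the following:
\begin{enumerate}[(a)]
\item a subcommutator whose image is a Serre element;
\item a rightmost segment with image $f_i^{\,n+1}$ in the $s$th factor, where $n=\langle\lambda_s,\alpha_i^\vee\rangle$;
\item a rightmost segment with image $\overline f_i^{\,n+1}$ in the zeroth factor, where $n=\langle\lambda_0,\bar\alpha_i^\vee\rangle$.
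\end{enumerate}
In each case the table shows that the corresponding cluster has $e_D=0$. So $o_D>0$, and $\xi$ vanishes on the monomial by Lemma \ref{through}. Thus $\xi\in V[\nu]^*$.

Let $y\in V[\nu+\bar\alpha_i]$ be the image of a monomial in all the variables except one, $t_p$, with $\bar\beta_p=\bar\alpha_i$. By \eqref{res}, the residue of $\eta$ along this monomial is
\[
\xi(F_p(t_p)y)\,dt_p=\big(\xi(\overline f_iy)\,t_p^{-1}+O(t_p^{-2})\big)\,dt_p .
\]
The cluster $t_p=\infty$ has positive order, so $\xi(\overline f_iy)=0$. This is the first condition in \eqref{conds}.

For the second, put $n=n_0(\nu)+1$ and $\gamma=n\ths$. If $V[\nu+\gamma]=0$ there is nothing to prove. Otherwise choose a set $S$ with $\sum_S\bar\beta_p=\gamma$, and let $D$ be the corresponding cluster at $\infty$. By Lemma \ref{roots}(i) and \eqref{n0},
\[
-\kappa e_D=nT\Big((\nu,\ths)+\frac hT+\frac{n-1}2|\ths|^2\Big)=n(\ell+h)\ge n\kappa .
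\]
Hence $o_D>n$.

Let $y\in V[\nu+\gamma]$ be the image of a monomial in the variables outside $S$, and take the residue of $\eta$ along it. Split $S$ into $n$ subsets of weight $\ths$. In each subset, take a combination of residues along commutators whose image is $E$. Since $\sigma E=\omega E$, the elements $\sigma^kE$ commute. So by \eqref{rec} and \eqref{res} the result is
\begin{equation}\label{EE}
\xi\big(E(c_1)\cdots E(c_n)y\big)\,dc_1\wx\dots\wx dc_n .
\end{equation}
The residues outside $S$ are integrals over fixed compact cycles, and those inside $S$ commute with scaling of the variables in $S$. Therefore \eqref{EE} has order greater than $n$ when all the $c_a$ tend to infinity together.

The coefficient of $c^{-2}$ in the expansion of $E(c)$ at infinity is the operator $T\cdot Ex$. So the coefficient of $\bigwedge_ac_a^{-2}dc_a$ in \eqref{EE} is $T^n\xi((Ex)^ny)$. This term has order $n$, and so it vanishes. By Proposition \ref{finite}, $\xi\in\Bl(z)$. \qed

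\section{The KZ and Gauss--Manin connections}\label{sec:GM}
\subsection{The canonical form on the total space}
We now let $z$ vary. Let $b_s$ be the eigenvalue of $B_s$ on $v$, and put
\begin{equation}\label{Phit}
\widetilde\Phi=\Phi+\sum_{s<r}\sum_{k\in\ZT}(\sigma^k\lambda_s,\lambda_r)\log(\omega^kz_s-z_r)+\sum_sb_s\log z_s .
\end{equation}

A \emph{vertex} of the arrangement is a point at which each $t_p$ equals $0$ or some $\omega^{-k}z_s$. At a vertex we use the local coordinates $x_p=t_p$ or $x_p=\omega^kt_p-z_s$. By \eqref{rec}, the form $\w(t)\,dt_1\wx\dots\wx dt_m$ is a sum over vertices of logarithmic forms in these coordinates. The terms do not otherwise depend on $z$, and each is a product of factors, one for each marked point.

Reading the $dx_p$ as differentials in all the variables $(z,t)$, we obtain a closed $V$-valued $m$-form $\Theta$ on the total space. It is a combination of products $\dl l_1\wx\dots\wx\dl l_m$, where the hyperplanes $l_a=0$ meet transversally at a vertex. Such a combination is determined by its restriction to a fibre.

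The following identity is due to \cite{SV} for $T=1$.

\begin{prop}\label{key}
With $A$ as in \eqref{KZ}, we have $d\widetilde\Phi\wx\Theta=A\wx\Theta$.
\end{prop}
\begin{proof}
\emph{The case $N=1$.} We allow all $m$, and we write $z$ for $z_1$ and $B$ for $B_1$. We must show that
\begin{equation}\label{N1}
d\widetilde\Phi\wx\xi(\Theta)=\dl z\wx\xi(B\Theta)
\end{equation}
for every weight vector $\xi\in V^*$. By complete reducibility, $V^*$ is spanned by the functionals $\xi_0\circ\overline e_{i_1}\cdots\overline e_{i_r}$, where $\xi_0$ vanishes on $\n^\sigma V$. We use induction on $r$.

Let $\xi_0\in V[\mu]^*$ vanish on $\n^\sigma V$. Then $\xi_0\circ B=b\,\xi_0$, where
\[
b=\tfrac T2\big(|\mu+\rs|^2-|\lambda_0+\rs|^2\big)-\tfrac12(\lambda_1,\lambda_1+2\rho).
\]
Let $\iota$ be contraction with the Euler vector field in $(z,t)$. Adding the coefficients in \eqref{Phi} and \eqref{Phit}, we find $\iota\,d\widetilde\Phi=b$.

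Next, $\iota\,\xi_0(\Theta)=0$. Indeed, this logarithmic $(m-1)$-form descends to projective space, so it is determined by its restriction to $z=1$. Its residue along a flag ending in a line is, up to sign, the sum of the residues of $\eta_{\xi_0}$ along the completions of that flag. (This is clear for each product $\dl l_1\wx\dots\wx\dl l_m$ as above.) By Theorem \ref{flags}(i), the sum is a value of $\xi_0$ on $\n^\sigma V$, so it is zero.

Thus $(d\widetilde\Phi-b\,\dl z)\wx\xi_0(\Theta)$ is a form of top degree which is killed by $\iota$. It therefore vanishes, and \eqref{N1} holds for $\xi_0$.

For the inductive step we compute $\overline e_i\w(t)$ by $\gs$-equivariance. We have $\overline e_iv=0$. The bracket $[\overline e_i,F_p]$ is zero unless $\bar\beta_p=\bar\alpha_i$, in which case it equals $c_i\beta_p\in\h$, for a constant $c_i$ depending only on $i$. By \eqref{rec}, an entry $\beta_p$ at $t_p$ can be removed at the cost of a factor $-\partial\Phi/\partial t_p$. Hence
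\[
\overline e_i\,\Theta=c_i\sum_{p:\ \bar\beta_p=\bar\alpha_i}(-1)^p\,d\Phi_p\wx\Theta_p .
\]
Here $\Phi_p$ is the sum of the terms of $\Phi$ which involve $t_p$, and $\Theta_p$ is the canonical form in the remaining variables. We have derived this identity on a fibre. It holds on the total space because both sides are combinations of the products described above.

Now $\widetilde\Phi-\Phi_p$ is the master function of the remaining variables. If \eqref{N1} holds for $\xi$, it follows that
\[
d\widetilde\Phi\wx d\Phi_p\wx\xi(\Theta_p)=-d\Phi_p\wx d(\widetilde\Phi-\Phi_p)\wx\xi(\Theta_p)=\dl z\wx d\Phi_p\wx\xi(B\Theta_p).
\]
Sum over $p$. Since $B$ commutes with $\overline e_i$, we obtain \eqref{N1} for $\xi\circ\overline e_i$.

\emph{The general case.} Expand $d\widetilde\Phi\wx\Theta$ as a sum over pairs consisting of a hyperplane and a vertex. A pair contributes zero if the hyperplane contains the vertex for all $z$. Otherwise the two meet over a divisor $z_s=0$ or $\omega^kz_s=z_r$. We group the pairs according to their intersection.

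Over $z_s=0$, an intersection specifies the set of variables which vanish on it, and the position of all the others. The sum of the corresponding terms is the left side of \eqref{N1} for the vanishing variables and the module $V_0\ox V_s$, multiplied by the factors of $\Theta$ at the other points. In total these intersections contribute $\dl z_s\wx B_s\Theta$.

Over $\omega^kz_s=z_r$, use the coordinates $\omega^{k_p}t_p-z_r$ for the colliding variables. The hyperplanes through the intersection then form the arrangement with $T=N=1$, with $V_r$ at the origin. The point $\omega^kz_s-z_r$ carries the module $V_s$, on which $X$ acts as $\sigma^{-k}X$. For these data the operator $B$ is $\Omega^k_{sr}$. So by \eqref{N1} the contribution is $\dl(\omega^kz_s-z_r)\wx\Omega^k_{sr}\Theta$.
\end{proof}

\subsection{Proof of Theorem \ref{unit}}
The last step follows the argument of \cite{Ram,Bel}. Let $\xi(z)$ be a local horizontal section of \eqref{KZ}. Let $Y$ be a finite unramified cover of the total space on which $e^{-\widetilde\Phi/\kappa}$ is single-valued. By Proposition \ref{key},
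\[
d\Big(e^{-\widetilde\Phi/\kappa}\,\xi(\Theta)\Big)=e^{-\widetilde\Phi/\kappa}\big(d\xi-\kappa^{-1}\xi\circ A\big)\wx\Theta=0 .
\]
Hence the restrictions $e^{-\widetilde\Phi/\kappa}\eta_\xi$ to the fibres define a horizontal section of $H^m(Y_z,\C)$.

Over a dense Zariski open set, choose a smooth projective family $\overline Y_z$ compactifying $Y_z$, with boundary having relative normal crossings. By Theorem \ref{main} the forms $e^{-\widetilde\Phi/\kappa}\eta_\xi$ are square-integrable, so they extend holomorphically to $\overline Y_z$.

The kernel of $H^m(\overline Y_z)\to H^m(Y_z)$ is a subvariation of Hodge structure with no component of type $(m,0)$ \cite{Del}. Its orthogonal complement for a polarization is a flat subbundle. This subbundle contains $H^{m,0}(\overline Y_z)$ and injects into $H^m(Y_z)$. Therefore our section is also horizontal in $H^m(\overline Y_z)$. It is nonzero if $\xi\ne0$, because $\xi\mapsto\eta_\xi$ is injective. This gives the embedding of local systems.

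Finally, $\|\xi\|^2$ is a constant multiple of the cup product of this class with its complex conjugate. So it is locally constant on the Zariski open set. The compactification of \S\ref{sec:arr} varies smoothly with $z$, and the inequalities $o_D+e_D>0$ hold on every fibre. Hence $\|\xi\|^2$ is continuous in $z$, and so it is locally constant everywhere. \qed

\begin{thebibliography}{BFM}
\bibitem[Bel]{Bel} P. Belkale, \emph{Unitarity of the KZ/Hitchin connection on conformal blocks in genus 0 for arbitrary Lie algebras}, J. Math. Pures Appl. \textbf{98} (2012), 367--389.
\bibitem[BFM]{BFM} P. Belkale, N. Fakhruddin and S. Mukhopadhyay, \emph{Motivic factorization of KZ local systems and deformations of representation and fusion rings}, preprint (2023).
\bibitem[BM]{BM} P. Belkale and S. Mukhopadhyay, \emph{Conformal blocks and cohomology in genus 0}, Ann. Inst. Fourier \textbf{64} (2014), 1669--1719.
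\bibitem[Del]{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.
\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. \textbf{1} (1995), 459--494.
\bibitem[ESV]{ESV} H. Esnault, V. Schechtman and E. Viehweg, \emph{Cohomology of local systems on the complement of hyperplanes}, Invent. Math. \textbf{109} (1992), 557--561.
\bibitem[FGK]{FGK} F. Falceto, K. Gaw\k{e}dzki and A. Kupiainen, \emph{Scalar product of current blocks in WZW theory}, Phys. Lett. B \textbf{260} (1991), 101--108.
\bibitem[FSV]{FSV} B. Feigin, V. Schechtman and A. Varchenko, \emph{On algebraic equations satisfied by hypergeometric correlators in WZW models II}, Comm. Math. Phys. \textbf{170} (1995), 219--247.
\bibitem[God]{God} P. Godfard, \emph{Hodge structures on conformal blocks}, preprint (2024).
\bibitem[HK]{HK} J. Hong and S. Kumar, \emph{Conformal blocks for Galois covers of algebraic curves}, Compos. Math. \textbf{159} (2023), 2191--2259.
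\bibitem[Kac]{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem[Loo]{Loo} E. Looijenga, \emph{Unitarity of $SL(2)$-conformal blocks in genus zero}, J. Geom. Phys. \textbf{59} (2009), 654--662.
\bibitem[Ram]{Ram} T. R. Ramadas, \emph{The ``Harder--Narasimhan trace'' and unitarity of the KZ/Hitchin connection: genus 0}, Ann. of Math. \textbf{169} (2009), 1--39.
\bibitem[SV]{SV} V. Schechtman and A. Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. \textbf{106} (1991), 139--194.
\bibitem[Sz]{Sz} M. Szczesny, \emph{Orbifold conformal blocks and the stack of pointed $G$-covers}, J. Geom. Phys. \textbf{56} (2006), 1920--1939.
\bibitem[ViY]{ViY} B. Vicedo and C. Young, \emph{Cyclotomic Gaudin models: construction and Bethe ansatz}, Comm. Math. Phys. \textbf{343} (2016), 971--1024.
\bibitem[VY]{VY} A. Varchenko and C. Young, \emph{Cyclotomic discriminantal arrangements and diagram automorphisms of Lie algebras}, arXiv preprint (March 2016).
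\end{thebibliography}
\end{document}
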